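\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Defn}[Lem]{Definition}
\newtheorem{Rk}[Lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Tv}{T^{\mathrm{v}}}
\newcommand{\dv}{d^{\mathrm{v}}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sect}{sect}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The index formula for Lagrangian matching invariants]{A short proof of the index formula for\\ Lagrangian matching invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

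\begin{document}

\begin{abstract}
We give a direct proof of Perutz's index formula for broken fibrations on closed four-manifolds. It states that a section of the relative Hilbert scheme, subject to the Lagrangian matching condition, has index equal to the Seiberg--Witten dimension of its $\spinc$-structure. We show that both numbers count the zeros of a single spinor.
\end{abstract}
\maketitle

\section{Introduction}

Perutz's Lagrangian matching invariants \cite{PeI,PeII} count pseudo-holomorphic sections of a family of symmetric products built from a broken fibration on a four-manifold. They are conjectured to equal the Seiberg--Witten invariants, and the basic evidence is that the moduli spaces of the two theories have the same expected dimension. The purpose of this paper is to prove that fact simply. We do not revisit the computations of invariants made in \cite{PeII}.

\subsection{The index formula}
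We keep the lettering of \cite{PeII}. The notation is recalled in Section \ref{matching}.

\begin{TheoremD}[Perutz]
Let $\pi\colon X\to S$ be a broken fibration on a closed, oriented four-manifold. If $u\in\sect(X^{[\nu]},\cQ)$ and $\s=\sigma_\nu(u)$ is its $\spinc$-structure, then
\[ \ind(u)=d(\s):=\tfrac14\bigl(c_1(\s)^2-2\chi(X)-3\sigma(X)\bigr). \]
\end{TheoremD}

We place no restriction on the genus of $S$, the number or type of the critical circles, the connectedness of the fibres, or the degrees $\nu\geq0$.

Here is the idea. The number $d(\s)$ is the Euler number of the positive spinor bundle. Away from the critical circles a spinor is a pair $(a,b)$, and we take $a$ to be the equation of the surface swept out by $u$. The zeros of the spinor are then detected on the base by the \emph{resultant}
\[ R(s)=\prod_{p\in u(s)}b(p). \]
The classical formula for the discriminant of a polynomial shows that $R$ is a section of a line bundle of degree $\ind(u)$. Near each critical circle we take the spinor to be \emph{constant}. This turns out to be just what the matching condition asks of $R$.

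\subsection{Relation to earlier work}
For Lefschetz fibrations over $S^2$ the formula is due to Smith \cite[Proposition 4.3]{Smi}, who used Grothendieck--Riemann--Roch. The proof for broken fibrations in \cite[Section 4.4]{PeII} uses signed versions of the Riemann--Hurwitz and adjunction formulae, together with surgery on the critical circles. These give the formula up to two universal constants, one for each type of circle, which are then evaluated on two closed examples. The argument below needs none of these steps, and treats the two types of circle together.

From \cite{PeI,PeII} we take the constructions needed to state the theorem, but no index computation. Two of our lemmas have antecedents there. Lemma \ref{standard} is a version of \cite[Remark 4.2]{PeI}, and the idea of deforming $\cQ$ through totally real sub-bundles is Perutz's; we include a proof. Lemma \ref{resultant} is a pointwise form of the Chern class formula in \cite[Section 4.5]{PeII}, whose concrete expression is credited there to Usher.

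The interpretation of $d(\s)$ as an Euler number is standard \cite{KM}. Relating the first component of a spinor to a surface bounding the circles is Taubes' point of view \cite{Tau}; see also Gerig \cite{Ger}. Our model near a circle is a parametrised form of the description of three-dimensional $\spinc$-structures by arcs ending at critical points, as in Turaev \cite{Tur} and Hutchings--Lee \cite{HL}.

\subsection{Plan of the paper}
Section \ref{matching} sets up the problem and puts $u$ into a standard position. Section \ref{local} contains three short lemmas, on the index, the resultant and the constant spinor. Section \ref{proof} combines them.

\section{Matching conditions}\label{matching}

\subsection{Broken fibrations}
Let $X$ and $S$ be closed and oriented, of dimensions four and two. A {\bf broken fibration} \cite{ADK,PeI} is a smooth map $\pi\colon X\to S$ with two kinds of critical points. There are finitely many nodes, modelled in oriented charts on $(w_1,w_2)\mapsto w_1w_2$. There is also a closed one-manifold $Z$, along which the local model is $(t,x)\mapsto(t,x_1^2+x_2^2-x_3^2)$. The map $\pi$ embeds $Z$, and $\pi(Z)$ misses the images of the nodes. (A cohomological condition is also imposed in \cite{PeI}. We shall not use it.)

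Let $S'$ be the complement in $S$ of thin open annuli around the components of $\pi(Z)$. The preimage of the closure of one such annulus is a {\bf neck}. We fix notation for one neck; whatever is done there is to be done at all of them.

Give the annulus oriented coordinates $(t,h)\in\R/\Z\times[-\epsilon,\epsilon]$, so that the critical values lie at $h=0$ and the fibres have lower Euler characteristic where $h>0$. We may take $t+ih$ to be holomorphic on $S$. Let $\partial_\pm=\{h=\pm\epsilon\}$, and put $Y=\pi^{-1}(\partial_+)$ and $\bar Y=\pi^{-1}(\partial_-)$.

By the Morse lemma with parameters, the critical circle has a neighbourhood modelled on $V\oplus\ell\to S^1$, where $V$ and $\ell$ are Euclidean bundles of ranks two and one, and $h(v,y)=|v|^2-|y|^2$. Set
\[ Q=\{|v|^2=\epsilon,\ y=0\}\subset Y,\qquad B=\{v=0,\ |y|^2=\epsilon\}\subset\bar Y. \]
Thus $Q$ is a torus or a Klein bottle. Let $Y^\circ$ be the complement of a tubular neighbourhood of $Q$ in $Y$. Gradient flow embeds $Y^\circ\times[-\epsilon,\epsilon]$ in the neck, and identifies $Y^\circ$ with the complement of a tubular neighbourhood of $B$ in $\bar Y$.

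Let $\nu\colon S'\to\Z_{\geq0}$ be locally constant, with $2\nu(s)+\chi(X_s)$ constant on regular values. Then $\nu=n$ on $\partial_+$ and $\nu=n-1$ on $\partial_-$, for some $n\geq1$. Choose complex structures on the fibres, and let $X^{[\nu]}\to S'$ be the relative Hilbert scheme of $\nu$ points. Its regular fibres are the symmetric products $\sym^{\nu}(X_s)$.

Near a divisor which avoids the nodes, $X^{[\nu]}$ has the following charts. Choose a smooth, fibrewise holomorphic function $z$ near the support of the divisor, injective on each fibre. The fibre coordinates of a nearby divisor $\sum p_i$ are the coefficients of
\begin{equation}\label{poly}
P(z)=\prod_i(z-z_i)=z^\nu+\alpha_1z^{\nu-1}+\dots+\alpha_\nu,\qquad z_i=z(p_i).
\end{equation}

\subsection{The boundary condition}
We recall the construction of $\cQ$ from \cite[Sections 3--4]{PeI}. For each $t$, form a holomorphic Lefschetz fibration over the unit disc $\Delta$ by gluing $Y^\circ_t\times\Delta$ to a neighbourhood of $0$ in $V_t\otimes\C$, the latter mapped to $\Delta$ by $w_1^2+w_2^2$. Its fibre over $1$ is $Y_t$, with vanishing circle $Q_t$. The normalisation of its nodal fibre is $\bar Y_t$, with $B_t$ lying over the node.

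Let $f\colon H_t\to\Delta$ be the relative Hilbert scheme of $n$ points of this fibration. It is a K\"ahler manifold. The critical set of $f$ is a submanifold
\[ M_t=\sym^{n-1}(\bar Y_t) \]
of complex codimension two, with non-degenerate normal Hessian. A divisor $D$ disjoint from $B_t$ corresponds to the subscheme $D+(\text{node})$.

The points of $f^{-1}(1)$ which tend to $M_t$ under symplectic parallel transport along $[0,1]$ form a circle bundle over $M_t$. The graph of its projection is a Lagrangian correspondence
\[ \cQ_t\subset\sym^n(Y_t)\times\sym^{n-1}(\bar Y_t). \]
Up to isotopy, the {\bf matching condition} is $\cQ=\bigcup_t\cQ_t$. All that matters here is its isotopy class as a fibrewise totally real sub-bundle, the complex structure on the second factor being conjugated.

Write $\sect(X^{[\nu]},\cQ)$ for the smooth sections $u$ whose boundary values $(\gamma,\bar\gamma)=(u|\partial_+,u|\partial_-)$ lie in $\cQ$. A section cannot meet the critical set of $X^{[\nu]}\to S'$, so $T_u=u^*\Tv X^{[\nu]}$ is a complex vector bundle of rank $\nu$. With $T_\pm=T_u|\partial_\pm$, we have a totally real sub-bundle
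\[ \Lambda=(\gamma,\bar\gamma)^*\Tv\cQ\subset T_+\oplus\overline{T_-}. \]
By definition, $\ind(u)$ is the real index of a Cauchy--Riemann operator on $T_u$ with boundary condition $\Lambda$. When collars of $\partial_+$ and $\partial_-$ are folded together by $h\mapsto-h$, this becomes an ordinary totally real boundary condition. Hence the index is unchanged by any deformation of the data during which $\Lambda$ stays totally real.

\subsection{Standard position}

\begin{Defn}
We say that $u$ is in {\bf standard position} if the following conditions hold.
\begin{enumerate}
\item No $u(s)$ contains a node, and all but finitely many $u(s)$ are reduced.
\item At each neck, the complex structures of $Y$ and $\bar Y$ agree on $Y^\circ$; the divisor $\bar\gamma(t)$ consists of $n-1$ distinct points of $Y_t^\circ$; and $\gamma=q+\bar\gamma$ for a section $q$ of $Q$.
\item With respect to the resulting splitting $T_+=q^*\Tv Y\oplus T_-$, we have $\Lambda=q^*\Tv Q\oplus\diag(T_-)$.
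\end{enumerate}
\end{Defn}

\begin{Lem}\label{standard}
Any $u\in\sect(X^{[\nu]},\cQ)$ can be moved into standard position by a homotopy, during which the complex structures on the fibres vary and $\cQ$ moves through totally real sub-bundles.
\end{Lem}

\begin{proof}
It is enough to arrange (2) and (3) over the boundary, since a deformation there extends over a collar. The divisors in $M_t$ which are non-reduced or meet $B_t$ have real codimension at least two, and $\cQ$ is a fibre bundle over $\bigcup_tM_t$. So after a homotopy $\bar\gamma$ avoids these divisors. Push its points away from $B$ into the interior of $Y^\circ$, and then keep $\bar\gamma$ fixed.

Give $H_t$ any hermitian metric. The gradient flow of $\re f$ preserves $\im f$. By the Morse--Bott stable manifold theorem \cite[Appendix A]{AB}, the nearby points which flow down to $M_t$ form a submanifold $U$, and the limit map $U\to M_t$ is a smooth two-disc bundle, depending smoothly on $t$ and the metric. On each disc $f$ is real, with a non-degenerate minimum $0$ at the centre. So for small $r>0$ the set $U\cap f^{-1}(r)$ is a circle bundle over $M_t$. Let $\cQ_t(r)\subset f^{-1}(r)\times M_t$ be the graph of its projection.

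As $r\to0$, every limit of tangent spaces of $\cQ_t(r)$ has the form
\[ \R w\oplus\diag(TM_t)\subset TH_t\oplus\overline{TM_t},\qquad w\notin TM_t. \]
Such a subspace contains no complex line. Therefore $\cQ_t(r)$ is totally real for small $r$, uniformly in $t$ and in any compact family of metrics. For the original K\"ahler metric the gradient lines are the lines of parallel transport. In that case $\cQ_t(r)$ is defined and Lagrangian for all $r\in(0,1]$, and $\cQ_t(1)=\cQ_t$.

Near $\bar\gamma(t)$, the space $H_t$ is an open subset of $(V_t\otimes\C)\times\sym^{n-1}(Y_t^\circ)$, and $f=w_1^2+w_2^2$. Choose a second family of hermitian metrics which are products there, Euclidean on the first factor. For these metrics $U$ is locally $V_t\times\sym^{n-1}(Y_t^\circ)$, and the limit map is the projection.

Now decrease $r$ from $1$ to a small value, and then pass linearly from the first metrics to the second. Carry $\gamma$ along as a section of the circle bundle over $\bar\gamma$. Identify the smooth fibres of the Lefschetz fibration with $Y_t$ by diffeomorphisms which are the identity on $Y^\circ_t$ and take the real circle to $Q_t$. At the end, (2) and (3) hold.

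Finally, on a nodal curve the divisors of smooth points are dense in the Hilbert scheme \cite{BGS}. A small perturbation near the critical values therefore moves $u$ off the nodes. A further perturbation makes $u$ transverse to the strata of the diagonal, which have real codimension at least two. This gives (1).
\end{proof}

\subsection{Sections versus $\spinc$-structures}\label{spinc}
Let $u$ be in standard position. The section $q$ splits a trivial line off $V$, and the complementary line is isomorphic to $\ell$ because $X$ is orientable. So near the critical circle there are oriented coordinates $(t,x_1,x_2,x_3)$, subject to
\begin{equation}\label{deck}
(t+1,x_1,x_2,x_3)\sim(t,x_1,\pm x_2,\pm x_3),
\end{equation}
in which $h=x_1^2+x_2^2-x_3^2$ and $q=(\sqrt\epsilon,0,0)$. The two signs agree; they are $+$ for a torus and $-$ for a Klein bottle. Put
\[ C_0=\{0<x_1\leq\sqrt\epsilon,\ x_2=x_3=0\},\qquad \kappa=\partial_{x_2}\otimes\partial_{x_2}\otimes\partial_t. \]
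\emph{For either sign}, $\kappa$ is a well-defined, nowhere-zero section of $(\Tv X)^2\otimes\pi^*TS$ along $C_0$.

Let $C\subset X\setminus Z$ be the union of the supports of the divisors $u(s)$ and, in each neck, of $C_0$ and the cylinders $\bar\gamma\times[-\epsilon,\epsilon]$. After a homotopy of $u$ in a collar, these pieces fit together smoothly. Oriented by $\pi$, they represent a class $\beta\in H_2(X,Z;\Z)$.

Choose a positively oriented almost complex structure $J$ on $X\setminus Z$, standard near the nodes, for which the fibres are complex. We require the fibrewise structures to be the given ones over $S'$, and to be independent of $h$ on $Y^\circ\times[-\epsilon,\epsilon]$. On a thin tube $N$ around the critical circle, inside the neck, we use the Euclidean model
\[ J=J_{m(x)},\qquad m(x)=\frac{\nabla h}{|\nabla h|}=\frac{(x_1,x_2,-x_3)}{|x|}. \]
Here, for a unit vector $m\in\R^3$, the complex structure $J_m$ on $\R\oplus\R^3$ sends $\partial_t$ to $m$ and acts on $m^\perp$ by the cross product with $m$. Let $K^{-1}=\det_\C(TX,J)$. Away from the critical points, the complex-linear part of $D\pi$ gives an identification
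\[ K^{-1}=\Tv X\otimes\pi^*TS. \]

Recall that, for any $\spinc$-structure, $J$ splits the positive spinor bundle canonically as
\[ W^+=E\oplus(E\otimes K^{-1}), \]
and that the $\spinc$-structure is then the twist by the line bundle $E$ of the canonical structure of $J$. The structure $\sigma_\nu(u)$ is the one on $X$ for which $c_1(E)\in H^2(X\setminus Z;\Z)$ is Poincar\'e dual to $\beta$ \cite[Section 4.3]{PeII}. There is at most one such structure, since $H^2(X,X\setminus Z;\Z)\cong H_2(Z;\Z)=0$. For a general $u$, one first moves to standard position. Our proof applies however this is done.

\section{Determinants and spinors}\label{local}

\subsection{The index as a degree}
Over $S'$, consider the complex line bundle
\[ L=(\det T_u)^2\otimes(TS)^{\nu}. \]
The square of a real generator of $\det\Lambda$ is well defined up to a positive factor. Using a hermitian metric, we regard it as an element of
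\[ (\det T_+)^2\otimes(\det\overline{T_-})^2\cong\Hom\bigl((\det T_-)^2,(\det T_+)^2\bigr). \]
Tensoring with $\partial_t^{\,n-1}\mapsto\partial_t^{\,n}$ gives an isomorphism $L|\partial_-\to L|\partial_+$. Use these isomorphisms to glue $L$ to a line bundle $\widehat L$ over the closed surface obtained from $S'$ by identifying each $\partial_-$ with its $\partial_+$.

\begin{Lem}\label{degree}
We have $\ind(u)=\deg\widehat L$. In standard position, the gluing map is $y\mapsto(-1)^{n-1}\kappa\otimes y$, up to a positive factor.
\end{Lem}

\begin{proof}
Both $\ind(u)$ and $\deg\widehat L$ depend only on the homotopy class of $\Lambda$. Over a circle this class is determined by the Maslov index. Since $T_+$ has positive rank, every Maslov index is attained by a split condition $\Lambda_+\oplus\Lambda_-$, so we may assume that $\Lambda$ is split.

The Riemann--Roch theorem for surfaces with boundary \cite[Theorem C.1.10]{MS} then gives the index over a component $\Sigma$ of $S'$ as $\mu+\nu\chi(\Sigma)$. Here $\mu$ is the degree of $(\det T_u)^2$ relative to the boundary trivialisations $(\det\Lambda_\pm)^2$. Also, $\chi(\Sigma)$ is the degree of $T\Sigma$ relative to $\partial_t$. The gluing map matches these trivialisations, so the relative degrees add up to $\deg\widehat L$.

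In standard position, $q^*\Tv Q$ is spanned by $\partial_{x_2}$. Each of the $n-1$ diagonal summands has a real basis $v+\bar v$, $iv-i\bar v$, where $\bar v$ is the copy of $v$ in the conjugate line. The wedge product of this basis is $-2i\,v\wedge\bar v$, whose square represents a negative multiple of the identity. This gives the second claim.
\end{proof}

\subsection{The resultant}
Suppose that $a$ is a section of a line bundle $E$ which vanishes at $p$, and that its vertical derivative $\dv a\colon\Tv_pX\to E_p$ is a complex-linear isomorphism. Applying the inverse of $\dv a$ to an element $b\in(E\otimes K^{-1})_p$ gives an element
\[ b/\dv a\in(\Tv_pX)^2\otimes T_{\pi(p)}S. \]

Now let $u$ be in standard position. Suppose that $a$ cuts out $u$, in the sense that in the charts (\ref{poly}) we have $a=P_s(z)\,e$, where $P_s$ is the polynomial of $u(s)$ and $e$ is a local frame for $E$. Let $b$ be a continuous section of $E\otimes K^{-1}$.

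If $u(s)=p_1+\dots+p_\nu$ is reduced, then $(T_u)_s=\bigoplus\Tv_{p_i}X$. Hence $(\det T_u)^2_s=\bigotimes(\Tv_{p_i}X)^2$, independently of the ordering of the points. Define
\[ R(s)=\bigotimes_{i=1}^{\nu}\,(b/\dv a)(p_i)\ \in L_s, \]
with $R=1$ where $\nu=0$.

\begin{Lem}\label{resultant}
$R$ extends to a continuous section of $L$ over $S'$. In local frames it is $\pm\prod_i b(p_i)$, the points of $u(s)$ being repeated according to multiplicity.
\end{Lem}

\begin{proof}
Take a local frame $\tau$ for $TS$, and write $b=b(s,z)\,e\otimes\partial_z\otimes\tau$. At a reduced divisor,
\[ R(s)=\frac{\prod_ib(s,z_i)}{\prod_iP_s'(z_i)}\;(\partial_{z_1}\wedge\dots\wedge\partial_{z_\nu})^2\otimes\tau^\nu. \]
Let $\delta=\prod_{i<j}(z_i-z_j)$. The Jacobian of the elementary symmetric functions is $\pm\delta$, and the discriminant has its usual expression:
\[ \partial_{z_1}\wedge\dots\wedge\partial_{z_\nu}=\pm\,\delta\;\partial_{\alpha_1}\wedge\dots\wedge\partial_{\alpha_\nu},
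\qquad \prod_iP_s'(z_i)=(-1)^{\nu(\nu-1)/2}\,\delta^2. \]
The factors $\delta^2$ cancel, leaving
\[ R(s)=(-1)^{\nu(\nu-1)/2}\prod_ib(s,z_i)\;(\partial_{\alpha_1}\wedge\dots\wedge\partial_{\alpha_\nu})^2\otimes\tau^\nu. \]
The frame on the right is valid at non-reduced divisors too, and its coefficient is continuous in $s$.
\end{proof}

\subsection{A constant spinor near the critical circle}
Let $e_1=(1,0,0)$. The constant complex structure $J_{-e_1}$ is preserved by (\ref{deck}), so it is defined on the whole tube $N$. Let $\s_0$ be its canonical $\spinc$-structure. The summand $E$ determined by $J_{-e_1}$ is then canonically trivial; let $\psi_0$ be its unit section. Over $N\setminus Z$, decompose this nowhere-zero spinor using $J$ instead:
\[ \psi_0=(a_0,b_0)\in E_0\oplus(E_0\otimes K^{-1}). \]

\begin{Lem}\label{fold}
The zero set of $a_0$ is $C_0\cap N$. Along it, $\dv a_0$ is a complex-linear isomorphism, and $b_0/\dv a_0=c(x_1)\,\kappa$ for a nowhere-zero function $c$ of $x_1$ alone.
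\end{Lem}

\begin{proof}
Work on the universal cover of $N$, where $W^+=\C^2$. Let $E_m\subset\C^2$ be the first summand for $J_m$. The map $m\mapsto E_m$ is the usual isometry $S^2\to\mathbb{P}(W^+)$. The line bundle with fibres $E_m$ has degree $-1$, because its square tensored with $\det_\C(\R^4,J_m)\cong T_mS^2$ is the trivial bundle $\det W^+$. So the isometry preserves orientation, and in a suitable unitary basis it is stereographic projection:
\[ E_m=\C\cdot(1+m_1,\ m_2+im_3)\quad(m\neq-e_1),\qquad \psi_0=(0,1)\in E_{-e_1}. \]
Now $a_0(x)$ is the orthogonal projection of $\psi_0$ to $E_{m(x)}$. It is non-zero where $m=-e_1$. Elsewhere, since $m_2-im_3=(x_2+ix_3)/|x|$, we have
\[ a_0=\frac{x_2+ix_3}{2|x|(1+m_1)}\;(1+m_1,\ m_2+im_3). \]
This vanishes exactly on $C_0$. There $x_2+ix_3$ is a complex-linear coordinate on $\Tv X$, so $\dv a_0$ is as claimed.

On $C_0$ we have $b_0\neq0$, because $\psi_0\neq0$. Finally, $J$, $\psi_0$, $D\pi$ and $\kappa$ are all invariant under translation in $t$. Hence the ratio of $b_0/\dv a_0$ to $\kappa$ does not depend on $t$.
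\end{proof}

\section{Computing the index}\label{proof}

We use the standard identity
\begin{equation}\label{euler}
\langle c_2(W^+),[X]\rangle=d(\s).
\end{equation}
It holds because $\mathfrak{su}(W^+)$ is the bundle of self-dual two-forms, whose Pontrjagin number is $2\chi(X)+3\sigma(X)$, while $p_1(\mathfrak{su}(W^+))=c_1(W^+)^2-4c_2(W^+)$; see \cite{DK,KM}.

\begin{proof}[Proof of Theorem D]
By Lemma \ref{standard} we may assume that $u$ is in standard position. Let $F\subset C$ be the finite set of points which belong to non-reduced divisors $u(s)$.

\smallskip
{\bf Step 1.} \emph{The first component of the spinor.}
Locally, $C$ is cut out by monic polynomials in a fibre coordinate, as in (\ref{poly}); in the necks these can be taken linear. The ratio of two such equations is fibrewise holomorphic and nowhere zero, and it is smooth by Cauchy's integral formula. The equations therefore define a line bundle $E\to X\setminus Z$ with a section $a$ cutting out $C$. Off $F$, this section vanishes transversely and positively. Deleting a finite set from a four-manifold does not change $H^2$, so $c_1(E)$ is dual to $\beta$.

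On $N\setminus Z$, the sections $a$ and $a_0$ have the same zero set, and along it both have complex-linear, invertible vertical derivative (Lemma \ref{fold}). Their ratio therefore extends to a continuous isomorphism $E_0\cong E$, taking $a_0$ to $a$ and $\dv a_0$ to $\dv a$. Use it to glue $\s_0$ to the twist by $E$ of the canonical $\spinc$-structure of $J$. The result is a $\spinc$-structure on $X$, and by Section \ref{spinc} it is $\s=\sigma_\nu(u)$.

\smallskip
{\bf Step 2.} \emph{The second component.}
After shrinking $N$, choose a continuous section $b$ of $E\otimes K^{-1}$ over $X\setminus Z$ with the following properties.
\begin{itemize}
\item On $N\setminus Z$ we have $b=b_0$.
\item On all of $C_0$ we have $b/\dv a=c(x_1)\,\kappa$, with $c$ nowhere zero and $c(\sqrt\epsilon)=(-1)^{n-1}$. This is possible by Lemma \ref{fold}.
\item On the cylinders $\bar\gamma\times[-\epsilon,\epsilon]$, the section $b/\dv a$ is nowhere zero and independent of $h$. This is possible because complex line bundles over circles are trivial.
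\item $b$ is non-zero on $F$, and over the interior of $S'$ its restriction to $C\setminus F$ is smooth and transverse to zero.
\end{itemize}
Then $b|C$ has finitely many zeros, all lying over the interior of $S'$ at points where $C$ is locally a section of $\pi$. Let $k$ be their number, counted with signs.

\smallskip
{\bf Step 3.} \emph{Counting on $X$.}
The spinor $\psi=(a,b)$ extends over $Z$ as the nowhere-zero spinor $\psi_0$. Its zeros are thus the zeros of $b|C$. Near one of them, $(s,a)$ is an oriented coordinate system on $X$, so the local degree of $\psi$ equals that of $b|C$. By (\ref{euler}),
\[ d(\s)=k. \]

\smallskip
{\bf Step 4.} \emph{Counting on the base.}
Let $R$ be the resultant of $a$ and $b$. By Step 2, at each neck it is non-zero on $\partial_\pm$ and satisfies
\[ R|\partial_+=(-1)^{n-1}\kappa\otimes R|\partial_-. \]
This is the gluing map of Lemma \ref{degree}, so $R$ is a continuous section of $\widehat L$. By Lemma \ref{resultant}, $R$ vanishes exactly at the images of the zeros of $b|C$. Its local degree at such a point is the sum of the local degrees of $b|C$ above it. Hence
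\[ \ind(u)=\deg\widehat L=k=d(\s).\qedhere \]
\end{proof}

\begin{Rk}
When $Z$ is empty, only Riemann--Roch and Lemma \ref{resultant} are needed. They give $\ind(u)=c_2(E\oplus(E\otimes K^{-1}))[X]=\beta\cdot\beta+\langle c_1(TX),\beta\rangle$, which is Smith's formula.
\end{Rk}

\begin{thebibliography}{99}

\bibitem{ADK} D Auroux, S\,K Donaldson, L Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005) 1043--1114.

\bibitem{AB} D\,M Austin, P\,J Braam, \emph{Morse--Bott theory and equivariant cohomology}, in: The Floer memorial volume, Progr. Math. 133, Birkh\"auser (1995) 123--183.

\bibitem{BGS} J Brian\c{c}on, M Granger, J-P Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981) 1--25.

\bibitem{DK} S\,K Donaldson, P\,B Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press (1990).

\bibitem{Ger} C Gerig, \emph{Seiberg--Witten and Gromov invariants for self-dual harmonic 2-forms}, arXiv:1809.03405.

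\bibitem{HL} M Hutchings, Y-J Lee, \emph{Circle-valued Morse theory, Reidemeister torsion, and Seiberg--Witten invariants of 3-manifolds}, Topology 38 (1999) 861--888.

\bibitem{KM} P Kronheimer, T Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press (2007).

\bibitem{MS} D McDuff, D Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52 (2004).

\bibitem{PeI} T Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. 11 (2007) 759--828; arXiv:math/0606061.

\bibitem{PeII} T Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: II}, Geom. Topol. 12 (2008) 1461--1542; arXiv:math/0606062.

\bibitem{Smi} I Smith, \emph{Serre--Taubes duality for pseudoholomorphic curves}, Topology 42 (2003) 931--979.

\bibitem{Tau} C\,H Taubes, \emph{Seiberg--Witten invariants and pseudo-holomorphic subvarieties for self-dual, harmonic 2-forms}, Geom. Topol. 3 (1999) 167--210.

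\bibitem{Tur} V Turaev, \emph{Torsion invariants of $\spinc$-structures on 3-manifolds}, Math. Res. Lett. 4 (1997) 679--695.

\end{thebibliography}

\end{document}
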